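# Chain reduction does not preserve the unrooted SPR distance: a counterexample, a corrected theorem, and a near-linear kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allen and Steel conjectured that shortening a common chain of two unrooted phylogenetic trees to three leaves preserves their subtree prune-and-regraft (SPR) distance. Whidden and Matsen announced a proof in 2016 and deduced a linear kernel. We show that the statement is false: one chain reduction can lower the distance from 6 to at most 5, and repeated reductions can lose a constant fraction of it. We then prove a corrected, quantitative chain reduction theorem. From it we obtain an exact kernel with k·(log k)^{O(1)} leaves and a (1+ε)-approximate reduction to O(k/ε) leaves. The best earlier kernel that does not rely on the false statement is quadratic.

## 1. Introduction

Write d for the SPR distance between unrooted binary phylogenetic trees, and τ for the tree bisection and reconnection (TBR) distance. The problem uSPR asks, given (T,T′,k), whether d(T,T′) ≤ k. A *kernel* is a polynomial-time map to an equivalent instance whose size is bounded in terms of k.

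### Previous results

- Allen and Steel [1] proved that truncating a common chain to three leaves preserves τ. They conjectured the same for d.
- Hickey et al. [5] showed that one truncation lowers d by at most 2. Bonet and St. John [2] improved this to 1. They also showed that truncation to 9k leaves is safe, which gives a uSPR kernel with 76k² leaves.
- Whidden and Matsen [12, Theorem 1] stated the conjecture as a theorem and deduced a kernel with 28k leaves. They rely on it in [13].
- Kelk and Linz [6] showed that subtree- and chain-reduced pairs with τ ≥ 2 have at most 15τ−9 leaves. Together with [12], this would give a uSPR kernel with 15k−9 leaves. The later kernels with 11k−9 and 9k−8 leaves [7, 8] are for TBR.

### New results

**Theorem 1 (the conjecture is false).**

(a) There are trees at SPR distance 6 whose distance is at most 5 after one common chain is truncated to three leaves.

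(b) For every r ≥ 1 there are trees at SPR distance at least 21r/4 whose distance is at most 5r after r common chains are truncated to three leaves.

Thus the main theorem of [12] is false, and the procedure behind the bounds 28k and 15k−9 is not a kernel for uSPR. The TBR results are unaffected. The following statement replaces it.

**Theorem 2 (corrected chain reduction).** Let ℓ ≥ 7. Obtain (S,S′) from (T,T′) by truncating any number of disjoint common chains to ℓ leaves each, and put g = d(S,S′) − τ(S,S′). Then

$$d(S,S')\;\le\; d(T,T')\;\le\; d(S,S')+2\left\lfloor \frac{2g}{\ell-6}\right\rfloor .$$

In particular, the distance is preserved if ℓ ≥ 2g+7. This holds whenever ℓ ≥ d(S,S′)+7.

**Theorem 3 (kernels).**

(a) For k ≥ 1, uSPR has a kernel with at most (5k−3)(k+11) leaves that either decides the instance or only deletes leaves, keeping k.

(b) Given T ≠ T′ and ε > 0, one can compute in polynomial time a pair (S,S′) with at most 5(10+⌈2/ε⌉)·d(T,T′) leaves such that d(S,S′) ≤ d(T,T′) ≤ (1+ε)d(S,S′).

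(c) uSPR has a kernel with k·(log k)^{O(1)} leaves. Unless P = NP, it has no kernel with O(k^{1−ε}) leaves for any ε > 0.

The kernel in (c) constructs a new instance with a new parameter. We do not obtain an exact kernel with O(k) leaves, and we do not decide whether truncation to some constant larger than three is always safe.

## 2. Preliminaries

Trees are unrooted and binary, with leaves labelled by a set X. The neighbour of a leaf is its *parent*, and two leaves with the same parent form a *cherry*. For P ⊆ X, let T[P] be the subtree spanned by P. Let T|P be T[P] with its degree-two vertices suppressed.

A *chain* is a sequence of leaves x₁,…,x_m, with m ≥ 3, whose parents p₁,…,p_m form a path. We allow p₁ = p₂ and p_{m−1} = p_m. *Truncating* it to ℓ leaves means deleting x_{ℓ+1},…,x_m.

An SPR *move* chooses an edge uv, where v has two further neighbours w and w′. It deletes v and adds the edge ww′. It then subdivides an edge in the component of w and joins the new vertex to u. The move *cuts* uv. It *destroys* at most four edges: uv, vw, vw′ and the subdivided edge. All other edges keep their identity.

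An *agreement forest* of (T,T′) is a partition of X such that T|P = T′|P for every part P, the subtrees T[P] are vertex-disjoint, and so are the subtrees T′[P]. An edge of either tree lies in the subtree of at most one part. *Splitting* that part along the edge preserves these conditions.

We use the following facts.

**(F1)** [1] The minimum number of parts of an agreement forest is τ+1, and τ ≤ d ≤ 2τ.

**(F2)** [1] Deleting leaves from both trees does not increase d. Replacing a common cherry by a single leaf does not change d.

**(F3)** Given k moves from T to T′, put two leaves in the same part if no cut edge ever separates them. This is an agreement forest with at most k+1 parts.

Fact (F3) is the standard induction. Split the current forest along the next cut edge. Every part then lies on one side of that edge, so the move preserves both its shape and disjointness.

## 3. The counterexample

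### 3.1 The trees

A word x₁…x_m of distinct leaves denotes the rooted caterpillar (x₁,(x₂,(…,(x_{m−1},x_m)…))). Let ⟨U,V,W⟩ be the tree formed by joining a central vertex to the roots of three such caterpillars. Each word is thus read outwards from the centre. A bar denotes reversal of a word.

For seven disjoint words A, B, D, E, Q, Y, Z, each of length at least 3, put

$$T=\langle\, A,\; ZBY,\; DEQ\,\rangle,\qquad T'=\langle\, B\bar A,\; \bar D Z\bar Q,\; E\bar Y\,\rangle .$$

Each of the seven words is a common chain. We show that d(T,T′) ≤ 5 if Z has three leaves, and that d(T,T′) = 6 if all seven words have at least 44 leaves.

### 3.2 Upper bounds

Let Z = abc. The following five moves transform T into T′. "Regraft at a leaf" means regraft on its pendant edge.

| | Move | Result |
|---|---|---|
| 0 | (start) | $\langle A,\ abcBY,\ DEQ\rangle$ |
| 1 | Prune $bcBY$ and regraft at the last leaf of $Q$. | $\langle A,\ a,\ DEQ\,bc\,BY\rangle$ |
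| 2 | Cut between $E$ and $Q$, and regraft the side containing the centre at the last leaf of $Y$. | $\langle A,\ a,\ DE\bar Y\bar B\,cb\,\bar Q\rangle$ |
| 3 | Prune $\bar Bcb\bar Q$ and regraft at the last leaf of $A$. | $\langle A\bar B\,cb\,\bar Q,\ a,\ DE\bar Y\rangle$ |
| | (the same tree, centred at the parent of $b$) | $\langle \bar Q,\ b,\ cB\bar A\,a\,DE\bar Y\rangle$ |
| 4 | Prune $aDE\bar Y$ and regraft at $b$. | $\langle \bar Q,\ ba\,DE\bar Y,\ cB\bar A\rangle$ |
| 5 | Prune $B\bar A$ and regraft between $D$ and $E$. | $\langle B\bar A,\ \bar D\,abc\,\bar Q,\ E\bar Y\rangle$ |

For arbitrary Z, six moves suffice. Perform moves 1–3 with b and c omitted from the moved words, which gives $\langle A\bar B\bar Q,\ Z,\ DE\bar Y\rangle$. Move $\bar Q$ to the last leaf of Z. Reverse the leg $A\bar B$ by a move like move 2. Finally, perform move 5.

### 3.3 Markers, ports and regions

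Consider any sequence of at most k moves from T to T′, and suppose that every word has at least 8k+4 leaves.

Let W = w₁w₂… be one of the words, and let pᵢ be the parent of wᵢ in T. The 4k+1 edge triples

$$\{w_ip_i,\ p_ip_{i+1},\ p_{i+1}w_{i+1}\},\qquad i=2,4,\dots,8k+2,$$

are disjoint, and at most 4k edges are destroyed. So some triple survives the whole sequence. Choose one, and call its middle edge the *marker* W. Its ends W⁻ = pᵢ and W⁺ = p_{i+1} are *ports*. In T′ this marker still joins the parents of wᵢ and w_{i+1}.

Deleting the markers from the current tree leaves components, which we call *regions*. Contracting every region gives a tree whose edges are the markers. Hence:

**(R1)** At all times the markers form a tree on the regions. In particular, every region contains a port.

Two ports are *together* if they lie in the same region. A port is *alone* if its region contains no other port.

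No move destroys a marker. So a move detaches a piece of one region, its *source*, and attaches it to one region, its *target*. The rest of the source keeps its name, and so does the enlarged target. The move therefore transfers a possibly empty set of ports from source to target, and all other ports stay where they are.

Let H be the multigraph on the region names with one edge per move, joining its source and target. Loops are allowed and count as cycles. Ports travel only along edges of H, which gives two more properties.

**(R2)** The set of ports in a component of H never changes.

**(R3)** In a component of H that is a tree, two ports that get separated are never together again.

For (R3), the separating move is a bridge of H. It leaves the two ports on opposite sides, and it is never used again.

The partitions of the 14 ports by region can be read off from T and T′. They fall into four *blocks*, meaning minimal nonempty sets that are both a union of initial classes and a union of final classes.

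| Block | Classes in T | Classes in T′ |
|---|---|---|
| I | {A⁻,D⁻,Z⁻} | {A⁻}, {D⁻,Z⁻} |
| II | {Z⁺,B⁻}, {D⁺,E⁻}, {Q⁺} | {Z⁺,Q⁺}, {B⁻,D⁺,E⁻} |
| III | {E⁺,Q⁻}, {Y⁺} | {E⁺,Y⁺}, {Q⁻} |
| IV | {B⁺,Y⁻}, {A⁺} | {B⁺,A⁺}, {Y⁻} |

By (R1) and (R2), each component of H holds a union of blocks, with equally many initial and final classes.

### 3.4 The lower bound

**Lemma 4.** The following conditions cannot all hold:

1. each of the blocks III and IV forms a component of H with exactly one edge;
2. block I lies in a component of H that is a tree;
3. block II lies in a component H₀ that is a tree with four regions.

*Proof.* Suppose they all hold. The ports Z⁻ and D⁻ are together at the start and at the end, so by (R3) they are always together. The same is true of D⁺ and E⁻. Hence the markers Z, D, E always form a path. In particular, Z⁺ and D⁺ are never together.

Let μ be the unique move of block III and ν the unique move of block IV. If ν came first, then both Y⁻ and Y⁺ would be alone just after ν, contradicting (R1). So μ precedes ν.

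The move μ does not affect the ports of block II. Just before μ, the markers Z, D, E, Q form a path with ends Z⁺ and Q⁺. Just after μ, the markers Z, D, E, Y, B form a path with ends Z⁺ and B⁻, and Q⁻ is alone. By (R1), the following therefore hold at the time of μ:

- (i) Q⁺ is not together with Z⁺;
- (ii) B⁻ is together with neither Z⁺ nor D⁺;
- (iii) Q⁺ is not alone.

The component H₀ has three moves. By (i), some move after μ brings Q⁺ and Z⁺ together. By (ii), some move after μ brings B⁻ and D⁺ together. These two moves are distinct, since otherwise Z⁺ and D⁺ would both end up in the target region. Also by (ii), some move before μ separates B⁻ from Z⁺. This accounts for all three moves.

The first move has the initial region {Z⁺,B⁻} as its source. By (iii), its target is the initial region {Q⁺}.

Let R be the fourth region of H₀, which initially contains no port of block II. The first move does not involve R. The second move brings together two ports of block II, so its source and its target both already contain such a port. Hence it does not involve R. For the same reason, neither does the third. So R is an isolated vertex of the tree H₀, a contradiction. ∎

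*Proof of Theorem 1(a).* Give every word 44 leaves, and suppose that at most five moves suffice. Then H has eight vertices and at most five edges, so it has at least three components.

Block I has one more final class than initial classes, block II has one fewer, and blocks III and IV are balanced. So I and II lie in the same component. The components are therefore exactly I∪II, III and IV, with 4, 2 and 2 regions, and all three are trees. This contradicts Lemma 4.

By §3.2, d(T,T′) = 6, and truncating Z to three leaves gives distance at most 5. ∎

**Where the argument of [12] fails.** Among the internal and pendant edges of the chain abc, our five moves cut only the edge between the parents of a and b. This is the situation of Case 4 in [12], where the cut is redirected to the end of the chain. The redirected first move carries all of abc to Q and leaves a next to Q, whereas T′ requires c next to Q. Our five moves reverse the short chain at no extra cost, and the redirected moves do not.

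### 3.5 The error can be linear

*Proof of Theorem 1(b).* The case r = 1 follows from (a). For r ≥ 2, take r disjoint copies of (T,T′). In copy j, insert a new leaf immediately before E in both trees. Replace that leaf by a new chain K_j leading away from the copy. Join the far ends of K₁,…,K_r by the same binary tree on both sides. Give every chain 48r+4 leaves.

Seen from one copy, the rest of the tree behaves like one extra leaf of E. So after all copies of Z are truncated, the table in §3.2 gives distance at most 5r.

Now consider k ≤ 6r moves between the untruncated trees, and choose markers in all chains as in §3.3. Each copy has the four blocks above, with the port K_j⁻ added to the class of D⁺ and E⁻. There is one further block, consisting of the unchanged class {K₁⁺,…,K_r⁺}.

Suppose a component of H contains p blocks of type I, and hence p of type II. Suppose it also contains s blocks of type III or IV, and u ∈ {0,1} unchanged blocks. It then has 4p+2s+u regions. Define its *excess* x to be its number of edges minus (3p+s). By connectivity,

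$$x\ge p+s+u-1\ge 0 .$$

The excesses sum to k−5r.

A component of excess 0 is a tree with p+s+u = 1. So if all four blocks of one copy lay in components of excess 0, that copy would satisfy the three conditions of Lemma 4. The proof of the lemma applies unchanged, since it does not matter which copy supplies the region R. Hence every copy has a block in a component of positive excess.

A component of excess x ≥ 1 contains 2p+s ≤ 2(x+1) ≤ 4x blocks of types I–IV. Therefore r ≤ 4(k−5r), that is, k ≥ 21r/4. ∎

## 4. Proof of Theorem 2

The lower bound is (F2). Put k = d(S,S′), fix k moves from S to S′, and let F be the agreement forest given by (F3). Call a truncated chain *good* if some part of F contains three of its leaves, and *bad* otherwise.

**Step 1: all good chains can be restored at no cost.** Let x_h, x_i, x_j, with h < i < j, be leaves of a good chain that lie in one part. In each tree of the sequence, let y be the median of these three leaves, and let e be the edge at y leading towards x_h.

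No move cuts an edge of the subtree spanned by the three leaves. So no move cuts an edge at y, and y is never deleted and remains their median.

In every tree, attach the missing number of leaves along e, next to y and in a fixed order. Every move is still valid, provided that a regraft onto e is made beyond the new leaves. In S and S′ the vertex y is the parent of x_i, so the new leaves are inserted between x_{i−1} and x_i. Up to the same relabelling in both trees, this restores the chain.

The cuts separate the same old leaves as before. We can therefore repeat the construction for every good chain.

**Step 2: restoring one bad chain raises the distance by at most 2.** This is the argument of Hickey et al. [5]. Consider a pair containing the full chain x₁,…,x_m. In each tree, move the subtree attached at the x_m end, if there is one, to the x₁ end. This takes at most one move per tree, and it makes the chain a common pendant caterpillar.

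By (F2), the caterpillar can be replaced by a single leaf without changing the distance. The resulting pair is a restriction of the pair with the truncated chain. The claim follows from (F2) and the triangle inequality.

**Step 3: there are at most 2g/(ℓ−6) bad chains.** Let C be a bad chain. Call a part *inner* if it is contained in C. Modify the forest as follows:

1. Remove the leaves of C from all parts. The inner parts disappear.
2. If the subtree of a remaining part passes through the chain in S, split it there. Then do the same in S′.
3. Add C as a new part.

The result is an agreement forest, and at most two splits were made.

Suppose no split was made. At most two edges leave S[C], so at most two of the original parts meet both C and its complement. These parts contain at most four leaves of C. Hence there were at least (ℓ−4)/2 inner parts, and the number of parts fell by at least (ℓ−6)/2.

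Suppose a split was made. Then in one of the two trees, the subtree of some part contained the parents of all leaves of C. Every leaf of C outside that part was a singleton. Hence there were at least ℓ−2 inner parts, and the number of parts fell by at least ℓ−5 ≥ (ℓ−6)/2.

Outside C the partition was only refined, so the other bad chains remain bad. If there are β bad chains, treating them in turn gives

$$\tau(S,S')+1\;\le\; k+1-\beta(\ell-6)/2 .$$

Thus β ≤ ⌊2g/(ℓ−6)⌋.

Restoring first the good chains and then the bad ones proves the upper bound. Finally, (F1) gives 2g ≤ d(S,S′), which proves the last assertion. ∎

## 5. Proof of Theorem 3

Assume T ≠ T′. By (F2), we may assume that the trees have no common cherry. Write τ = τ(T,T′).

### 5.1 Counting chains, and parts (a) and (b)

The next count is implicit in Kelk and Linz [6]. We give a direct proof.

**Lemma 5.** X can be partitioned into at most 5τ−3 sets, each of which is a common chain or has at most two leaves.

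*Proof.* Take an agreement forest with τ+1 parts. An *attachment* of a part P is an edge of T leaving T[P], or an edge of T′ leaving T′[P]. Let a_P ≥ 2 be the number of attachments of P.

Contracting all subtrees T[P] gives a tree whose other vertices have degree three. So the degrees of the τ+1 contracted vertices sum to at most 2τ. The same holds in T′, and hence Σa_P ≤ 4τ.

Let |P| ≥ 2. Add to the common tree T|P one dummy leaf for each attachment, on the corresponding edge. Along each edge, respect the order of the attachments from T and the order of those from T′, interleaving the two arbitrarily.

The new tree has no cherry inside P, because that would be a common cherry. So every leaf of P is adjacent to the subtree spanned by the dummies. That subtree consists of 2a_P−3 paths between its leaves and branch vertices. The leaves of P along one such path form a common chain if there are at least three of them.

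Thus P splits into at most 2a_P−3 sets of the required kind, which also holds when |P| = 1. The total is at most 8τ−3(τ+1) = 5τ−3. ∎

Call a leaf *plain* if it lies in no cherry of either tree. Join two plain leaves if their parents are adjacent in both trees. The components of this graph are paths, which we call *runs*. Runs are disjoint and computable in polynomial time, and those with at least three leaves are common chains.

In a common chain x₁,…,x_m, the leaves x₃,…,x_{m−2} lie in a single run. Lemma 5 therefore has two consequences:

- the number of runs plus the number of non-plain leaves is at most 25τ;
- truncating all runs longer than ℓ to ℓ leaves gives a pair with at most (5τ−3)(ℓ+4) leaves.

*Proof of (a).* Take ℓ = k+7. If the truncated pair has distance at most k, then Theorem 2 shows that the original pair has the same distance. The converse is (F2). If more than (5k−3)(k+11) leaves remain, then d ≥ τ > k and we reject. ∎

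*Proof of (b).* Take ℓ = 6+⌈2/ε⌉. The size bound follows from τ ≤ d. Since 2g ≤ d(S,S′), the error in Theorem 2 is at most 2d(S,S′)/(ℓ−6) ≤ ε·d(S,S′). ∎

### 5.2 Compression to a short formula

For (c) we follow the standard route of compressing to another problem and reducing back. Both steps must have near-linear size.

We use two results from complexity theory. A language accepted by a nondeterministic random-access machine in time N(log N)^{O(1)} is accepted within a bound of the same form by a nondeterministic multitape Turing machine [4]. Every such language reduces to 3-SAT in deterministic time N(log N)^{O(1)} [9].

**Lemma 6.** An instance (T,T′,k) of uSPR can be converted in polynomial time into an equivalent 3-CNF formula of size k(log k)^{O(1)}.

*Proof.* Reject if the number of runs plus the number of non-plain leaves exceeds 25k. Otherwise truncate the runs to k+7 leaves as in (a), obtaining an equivalent instance (S,S′,k).

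To *compress* an interval of at least two leaves in a run, replace those leaves and their parents by one degree-two vertex. This vertex records the name and length of the interval, and which of its two edges is at the first end. Compressing all runs with at least two leaves encodes the instance, with k in unary, in O(k log k) bits.

A nondeterministic verifier for the encoded instance proceeds as follows.

1. It guesses a division of the runs into O(k) intervals. It builds both trees with these intervals compressed, keeping one-leaf intervals as ordinary leaves.
2. It guesses and performs at most k moves on the first compressed tree. Each move deletes a degree-three vertex and subdivides an edge, as in §2.
3. It guesses and checks an isomorphism to the second compressed tree that respects labels and orientations.

Every move on a compressed tree expands to an SPR move, so acceptance implies d(S,S′) ≤ k.

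Conversely, take at most k moves from S to S′. They destroy at most 4k edges of S. So at most 8k leaves of runs have a parent incident with a destroyed edge. Make these leaves one-leaf intervals, and take the remaining maximal stretches of the runs as the other intervals. This gives O(k) intervals. No move touches a compressed interval, so the verifier has an accepting computation.

The compressed trees have O(k) vertices. Each move is performed and checked with O(1) link, cut and connectivity operations, which take O(log k) amortized time using dynamic trees [10]. So the verifier runs in time k(log k)^{O(1)}, and [4, 9] give the formula. ∎

### 5.3 A linear-size reduction back to uSPR

We need two more published facts.

**(F4)** [7, Theorem 5] Given disjoint common chains, each with at least three leaves, some agreement forest with τ+1 parts contains each of these chains within a single part.

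**(F5)** [3] Root both trees at the same leaf. If an agreement forest has q parts, and every part induces the same *rooted* tree in both, then q−1 rooted SPR moves suffice. These are in particular SPR moves.

**Lemma 7.** A 3-CNF formula of size m can be converted in polynomial time into an equivalent uSPR instance whose number of leaves and parameter are O(m).

*Proof.* We may assume that no clause contains a variable twice. As in [11], replace each variable that occurs more than once by one copy per occurrence, and link the copies by a cycle of implications. Now every variable either occurs once, or occurs three times with both signs present.

Let there be c clauses and h = O(m) occurrences. Call a set of occurrences *independent* if no two lie in the same clause and no two are complementary. Let α ≤ c be the largest size of an independent set. The formula is satisfiable exactly when α = c.

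*Construction.* For each occurrence create a pair of leaves o, o′. Define the following rooted caterpillars, called *boxes*.

- A clause with occurrences o₁,…,o_j has the box o₁…o_j o₁′…o_j′.
- A variable with one occurrence o has the box o o′.
- A variable with an occurrence o of one sign and occurrences o₁, o₂ of the other sign has the box o o₁ o₁′ o₂ o₂′ o′.

A set of occurrences is independent exactly when the paths joining its pairs are vertex-disjoint in every box.

Let N be the total number of clauses and variables. Take a *backbone* caterpillar J₀J₁…J_N, where each Jᵢ is a chain of three new leaves. Give each clause and each variable its own *gap*, meaning an edge between two consecutive chains. Form T by attaching the clause boxes at their gaps. Form T′ by attaching the variable boxes at theirs. We claim that

$$d(T,T')=2h-\alpha .$$

*Upper bound.* Take as parts the backbone, the α pairs of a largest independent set, and all other leaves as singletons. Root both trees at the first backbone leaf. This forest satisfies (F5) and has 1+2h−α parts.

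*Lower bound.* By (F4), take an agreement forest with τ+1 parts in which no Jᵢ is divided.

Suppose that a part P contains a box leaf x and some chain J_j. The gaps of x in T and T′ differ, so x lies on opposite sides of some chain Jᵢ in the two trees. Either i = j, or in one of the trees the path from x to J_j passes through Jᵢ. In both cases Jᵢ ⊆ P. But the two trees induce different quartets on Jᵢ ∪ {x}, a contradiction. So no part contains both box leaves and backbone leaves.

A path between two different boxes passes through some Jᵢ. Hence a part made of box leaves lies within one clause box and within one variable box. It is therefore a singleton or a pair {o,o′}. The pairs that are parts form an independent set. So there are at least 1+2h−α parts, and d ≥ τ ≥ 2h−α.

Consequently the formula is satisfiable exactly when d(T,T′) ≤ 2h−c. ∎

*Proof of Theorem 3(c).* Composing Lemmas 6 and 7 gives the kernel.

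For the lower bound, trees with n leaves have distance at most n, so we may always assume k ≤ n. A kernel with O(k^{1−ε}) leaves would then strictly shrink every sufficiently large instance. Iterating it would solve uSPR in polynomial time, and by Lemma 7 also 3-SAT. ∎
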